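\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\co}{\colon}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\PMod}{\mathrm{PMod}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{Z})}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Normal presentations of NET maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Floyd, Parry and Pilgrim proved that every nearly Euclidean Thurston (NET) map can be described by a presentation diagram. We select exactly one diagram in each Thurston equivalence class, bound its size, and compute it from any other diagram in polynomial time. The method does not need simple critical points: it gives a polynomial time normal form for all non-Euclidean Thurston maps with four postcritical points. It also bounds the height of an obstruction, with the best possible dependence on the size of the diagram.
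\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A Thurston map is \emph{nearly Euclidean}, or NET, when it has exactly four postcritical points and only simple critical points \cite{cfpp}. Floyd, Parry and Pilgrim \cite{fpp1} construct such maps from \emph{presentation diagrams}. A diagram $\bD$ consists of a lattice parallelogram spanned by vectors $2\lambda_1$ and $\lambda_2$, a circled point, and green line segments. Their main theorem states that these diagrams reach every Thurston equivalence class of NET maps. The degree of the map is $d=\det[\lambda_1,\lambda_2]$. As in \cite{fpp3}, the \emph{size} of $\bD$ is $C=\max\{|\lambda_1|,|\lambda_2|\}$.

That theorem does not say how large a diagram is needed, or when two diagrams present equivalent maps. Our first result deals with both questions. Throughout, $K$ denotes an effective positive absolute constant, whose value may change from one occurrence to the next.

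\begin{thm}\label{thm:net}
There is an algorithm which replaces each presentation diagram $\bD$ of a NET map by a diagram $\bD^*$ of an equivalent map, with the following properties.
\begin{enumerate}
\item $\bD_1^*=\bD_2^*$ if and only if $\bD_1$ and $\bD_2$ present Thurston equivalent maps. So every NET map is equivalent to the map of exactly one \emph{normal} diagram, that is, one with $\bD^*=\bD$.
\item The running time is always polynomial in $C$. For non-Euclidean maps it is polynomial in $d$ and $\log C$.
\item The size of $\bD^*$ is at most $C^K$. It is at most $d^K$ unless the map is Euclidean or has an obstruction with multiplier $1$.
\end{enumerate}
\end{thm}

Neither exception in (3) can be removed (Example~\ref{ex:infinite}). The proof has two further consequences.

First, the hypothesis on critical points can be dropped. We work with \emph{four-point maps}: Thurston maps with a marked forward invariant set of four points containing the critical values. Every such map of degree $d$ is described by an \emph{affine code}, a list of three permutations and $3d$ plane isometries $x\mapsto\pm x+2\lambda$ with $\lambda\in\bbZ^2$. A code can be read off from any wreath recursion. Integers are written in binary.

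\begin{thm}\label{thm:four}
There is a polynomial time algorithm which, given a code of a non-Euclidean four-point map $F$, returns a code of an equivalent map $F^*$ together with an equivalence. The returned code depends only on the equivalence class of $F$. The algorithm also decides whether $F$ is equivalent to a rational map, and otherwise finds its obstruction.
\end{thm}

Here the degree is part of the input. Bartholdi and Dudko conjecture that, for each fixed Thurston map, the conjugacy and centralizer problems in its mapping class biset can be solved in polynomial time \cite[Conjecture E]{bd}. We obtain the following case, with mapping classes output as integer matrices.

\begin{cor}\label{cor:bd}
For non-Euclidean four-point maps, the conjugacy and centralizer problems for the pure mapping class group are solvable in polynomial time.
\end{cor}

Second, we can bound obstructions. The \emph{height} of a reduced fraction $p/q$ is $\max\{|p|,|q|\}$.

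\begin{thm}\label{thm:height}
Let $\bD$ be a diagram of a non-Euclidean NET map. The slope of its obstruction, if there is one, has height at most
\[
\exp\bigl(Kd(\log C)^2\bigr).
\]
The same bound holds for every slope fixed under pullback, provided that no other slope is an obstruction with multiplier $1$.
\end{thm}

The previous bound \cite{fpp3} is $(KC)^{9\cdot19^n}$ with $n\le K(1-c)^{-1}\log C$, where $c<1$ is a contraction constant which is not estimated there. Theorem~\ref{thm:contract} gives $1-c\ge 1/(Kd)$. The power $(\log C)^2$ in Theorem~\ref{thm:height} is optimal (Example~\ref{ex:sharp}).

We do not treat more than four marked points, and we have not optimized the exponents in Theorem~\ref{thm:net}. For Euclidean maps we do not obtain a running time polynomial in $\log C$. That case contains an equivalence problem for indefinite binary quadratic forms, for which we know of no such algorithm.

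\medskip
\noindent\textbf{Outline.} \S\ref{sec:prelim} fixes notation and \S\ref{sec:codes} introduces codes. \S\ref{sec:contract} estimates the contraction of Thurston's pullback map, and \S\ref{sec:distance} deduces that its fixed point, or its obstruction, is not far away. \S\ref{sec:compute} shows how to evaluate the pullback map, so that iteration locates this point in polynomial time. Near a cusp, an approximate location does not determine a conjugate of the map. The remaining freedom is removed by an exact calculation in \S\ref{sec:twist}. \S\ref{sec:four} proves Theorem~\ref{thm:four} and its corollary, \S\ref{sec:net} proves Theorems~\ref{thm:net} and \ref{thm:height}, and \S\ref{sec:algo} summarizes the algorithm.

Thurston equivalence is known to be decidable \cite{bby,sy,bd,rsy}; these general results do not give polynomial bounds. Twisting problems have been solved for particular families in \cite{bn,lodge,kl}, and for polynomials in \cite{blmw}. The closest works to this one are \cite{fpp3} and \cite{bdp}. The latter attaches a finite attractor of graphs, and so a finite set of normal forms, to each non-Latt\`es rational map with four postcritical points. Both papers measure the length which a geodesic loses in the thick part of Teichm\"uller space, and we take that idea from them. The new estimates here are the explicit contraction and a uniform bound for each excursion into a cusp. Approximating Thurston's iteration in order to decide rationality goes back to \cite{bby}. Selecting the least member of a canonical finite set of conjugates is Garside's strategy for braids \cite{garside}.

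\section{Spheres, cusps, and pullback maps}\label{sec:prelim}

Let $\Gamma$ be the group of maps $x\mapsto\pm x+2\lambda$ with $\lambda\in\bbZ^2$. We call $\lambda$ the \emph{vector} of such a map. Let $\pi\co\bbR^2\to S=\bbR^2/\Gamma$ be the projection and let $P=\pi(\bbZ^2)$. All maps preserve orientation, and isotopies are relative to $P$.

The mapping class group $\Mod$ of $(S,P)$ is the group of maps $x\mapsto Bx+b$, with $B\in\SL$ and $b\in\bbZ^2$, modulo $\Gamma$ \cite[\S3]{fpp2}. The pure subgroup $\PMod$ is the level 2 congruence subgroup of $\mathrm{PSL}(2,\bbZ)$, which is torsion free. We use one letter for a matrix and the map it induces. The matrix $T=\left[\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right]$ is a Dehn twist about the horizontal curve $\alpha=\pi(\bbR\times\{\frac12\})$.

We realize a four-point map as a branched covering $F\co S\to S$ of degree $d\ge2$ such that $P$ contains $F(P)$ and the critical values. We write $F\simeq F'$ if $F=F'\circ h$ with $h$ isotopic to the identity. The maps are \emph{equivalent} if $F'\simeq\psi F\psi^{-1}$ for some $\psi\in\Mod$. The map $F$ is \emph{Euclidean} if its orbifold has signature $(2,2,2,2)$. This means that the points of $P$ are not critical and all other points of $F^{-1}(P)$ are simple critical points. Euclidean maps are NET maps.

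A point $\tau$ of the upper half-plane $\bbH$ gives $S$ the complex structure with coordinate $x_1+\tau x_2$. This identifies $\bbH$ with Teichm\"uller space. Pullback by $F$ defines a holomorphic map $\sigma=\sigma_F\co\bbH\to\bbH$, and $\sigma_{F\circ G}=\sigma_G\circ\sigma_F$. We write $\dist$ for hyperbolic distance and $\|\sigma'\|\le1$ for the hyperbolic derivative, and put
\[
\Delta(F)=\dist(i,\sigma_F(i)).
\]
Translations act trivially on $\bbH$. Also $\sigma_T(\tau)=\tau+2$, and $\Delta(B)=2\log\|B\|$ for $B\in\SL$.

The \emph{cusp} $t=-p/q$, in lowest terms, corresponds to the curve with direction $(p,q)$. Thus $\infty$ corresponds to $\alpha$. Put
\[
y_t(\tau)=\frac{\im\tau}{|p+q\tau|^2},\qquad y(\tau)=\max_t y_t(\tau)\ge\frac{\sqrt3}{2}.
\]
The function $\log y_t$ is $1$-Lipschitz, and $y_sy_t\le1$ for $s\ne t$. For cusps $s$ we set $y_t(s)=\infty$ if $s=t$ and $y_t(s)=0$ otherwise.

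Consider the components of the preimage of the curve of $t$. Let $N(t)\le 2^d$ be the least common multiple of their degrees. The \emph{multiplier} $m(t)$ is the sum of the reciprocals of the degrees of those components which are neither inessential nor peripheral. If $m(t)>0$, then $m(t)\ge1/d$ and those components determine a single cusp $t'$. We call $t$ \emph{fixed} if $t'=t$, and an \emph{obstruction} if also $m(t)\ge1$. For a NET map all components have the same degree \cite[Theorem 4.1]{cfpp}, so $N(t)\le d$.

Thurston's theorem \cite{dh}, in its marked form \cite{bct}, says that a non-Euclidean four-point map is equivalent to a rational map if and only if $\sigma$ has a fixed point in $\bbH$, if and only if there is no obstruction.

The next lemma is a consequence of a well-known functional equation; compare \cite[\S6]{cfpp} and \cite{kps}.

\begin{lemma}\label{lemma:cusp}
Let $t$ be a cusp, $m=m(t)$ and $N=N(t)$.
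\begin{enumerate}
\item If $m>0$, then $y_{t'}(\sigma(\tau))\ge m\,y_t(\tau)$.
\item Suppose that $t=\infty$ and that $m=0$ or $t'=\infty$. Then $U(\tau)=\sigma(\tau)-m\tau$ is a real constant or takes values in $\bbH$. It has a limit as $\im\tau\to\infty$, and
\[
|U(a)-U(b)|\le4N^2\im U(a)\quad\text{whenever }\im a,\ \im b\ge1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
After composing $F$ on both sides with mapping classes, statement 1 follows from statement 2. The map $T^N$ lifts to $N/\ell$ twists about each component of degree $\ell$. Hence $T^NF\simeq FT^{mN}$ and $\sigma(\tau+2N)=\sigma(\tau)+2mN$. So $U$ is a function of $w=e^{\pi i\tau/N}$.

If $m>0$, then $e^{\pi i\sigma/(mN)}$ is a self-map of the punctured $w$-disk with winding number 1, and the Schwarz lemma gives $\im U\ge0$. If $m=0$ this inequality is clear. Unless it is a real constant, $U$ therefore extends to a map from the $w$-disk to $\bbH$. The set $|w|\le e^{-\pi/N}$ has hyperbolic diameter at most $2\log(2N)$, which gives the estimate.
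\end{proof}

\section{From maps to affine codes}\label{sec:codes}

The sphere $S$ has a front face $\pi([0,1]^2)$ with center $*$, and a back face. The group $G=\pi_1(S-P,*)$ is freely generated by the loops $g_1,g_2,g_3$ which leave the front face through its left, top and bottom edges and return through its right edge.

Let $\Omega=(F\circ\pi)^{-1}(*)\subset\bbR^2$. The group $\Gamma$ acts freely on $\Omega$ with $d$ orbits. Path lifting gives a commuting transitive right action of $G$. Choose representatives $\omega_1,\dots,\omega_d$ of the $\Gamma$-orbits and write
\[
\omega_j\cdot g_i=\gamma_{ij}\,\omega_{s_i(j)},\qquad\gamma_{ij}\in\Gamma.
\]
The permutations $s_i$ and the labels $\gamma_{ij}$ form an \emph{affine code} of $F$. This is the wreath recursion of \cite{nek} with its entries mapped to the orbifold group $\Gamma$. By transitivity the labels generate $\Gamma$, so their vectors span $\bbR^2$. The \emph{norm} of the code is the sum of the squared lengths of these vectors.

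The lifts of the two faces under $F\circ\pi$ tile $\bbR^2$. Each point of $\Omega$ names a front tile and the back tile across its right edge, and the code tells how all the tiles are glued. The product of the labels around a vertex is trivial unless the vertex lies in $\bbZ^2$, in which case it is the half-turn about that vertex. Thus the code also locates the points of $\bbZ^2$.

\medskip\noindent\textbf{Rooted codes.}
A \emph{root} is a point $r\in F^{-1}(*)$. Rooted maps $(F,r)$ and $(F',r')$ are \emph{isotopic} if $F=F'\circ h$ with $h$ isotopic to the identity and $h(r)=r'$.

Take $\omega_1$ over $r$. Scan the points $\omega_j\cdot g_i$ in lexicographic order of $(j,i)$. Whenever one lies in a new $\Gamma$-orbit, make it the next representative. Let $j$ be least such that the front tile of $\omega_j$ has a corner in $2\bbZ^2$. This corner is unique, and we choose $\omega_1$ so that it is the origin. The code is now determined up to a common sign of its vectors. We make the first nonzero coordinate positive and call the result the \emph{rooted code}.

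Statement 1 below is a variant of Kameyama's theorem \cite{kameyama}.

\begin{lemma}\label{lemma:codes}
\begin{enumerate}
\item Rooted maps are isotopic if and only if their rooted codes agree.
\item For $B\in\SL$, the rooted code of $(FB,B^{-1}r)$ is obtained from that of $(F,r)$ by applying $B^{-1}$ to all vectors, up to a common sign.
\item From a code of $F$ one can compute in polynomial time its rooted codes, codes of $\psi F$ and $F\psi$ for a given $\psi\in\Mod$, and $m(t)$, $N(t)$, $t'$ for a given cusp $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
An isotopy starting at the identity lifts to one which commutes with $\Gamma$ and fixes $\bbZ^2$. So isotopic rooted maps have the same rooted code. Conversely, equal codes give an isomorphism $H$ of the two branched coverings $\bbR^2\to S$ which commutes with $\Gamma$. Then $H$ fixes the center of each half-turn in $\Gamma$, so it induces the trivial mapping class. This proves statement 1.

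Precomposition with an affine map conjugates the labels by its inverse. This gives statement 2 and a code of $F\psi$. Rooted codes are computed by following their definition.

If $\psi$ is represented by a map fixing $*$, then passing to $\psi F$ precomposes the action of $G$ with $\psi_*^{-1}$. By the Euclidean algorithm, an element with linear part $B$ is a product of $O(1+\log\|B\|)$ factors. Each factor belongs to a fixed finite set or is a power $T^n$, and $\sum\log(1+|n|)=O(1+\log\|B\|)$. The automorphism $T^n_*$ sends each $g_i$ to a product of boundedly many generators and powers $\alpha^{\pm n}$, which we evaluate by repeated squaring. It multiplies the largest vector by at most $K(1+|n|)$. So all numbers have polynomially many digits.

Finally we may assume that $t=\infty$. A cycle of $\alpha$ of length $\ell$ corresponds to a preimage of degree $\ell$. The product of the labels along the cycle is a nontrivial translation exactly when this preimage is neither inessential nor peripheral. Its vector is then the direction of the preimage.
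\end{proof}

\section{Contraction of the pullback map}\label{sec:contract}

Fix $\tau$ and give $S$ a flat metric $|dz|$, where $z$ is a multiple of $x_1+\tau x_2$. Let $X$ be the domain of $F$ with the pulled back metric. Let $\widetilde X=\bbR^2/2\bbZ^2$ be its double cover branched over $P$. Both surfaces are flat away from the points over $P$, which we call \emph{vertices}. Let $k$ be the largest local degree of $F$.

\begin{lemma}\label{lemma:mass}
Let $\varphi$ be a holomorphic $1$-form on $\widetilde X$. Suppose that the ball of radius $r_0$ about a vertex is an embedded cone, and let $\mu(r)$ be the integral of $|\varphi|^2$ over the concentric ball of radius $r\le r_0$. Then $\mu(r)\le(r/r_0)^{2/k}\mu(r_0)$.
\end{lemma}

\begin{proof}
The cone has a holomorphic coordinate $w$ with $r=|w|^\kappa$ for some $0<\kappa\le k$. Expanding $\varphi$ in powers of $w$ gives $\mu(r)=\sum_{n\ge1}c_nr^{2n/\kappa}$ with $c_n\ge0$.
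\end{proof}

\begin{thm}\label{thm:contract}
For every $y_0$ there is $c>0$ such that every non-Euclidean four-point map satisfies
\[
\|\sigma'(\tau)\|\le1-\frac{c}{k^2d}\qquad\text{whenever }y(\tau)\le y_0.
\]
\end{thm}

\begin{proof}
In this proof $K$ may depend on $y_0$. Take $z=(x_1+\tau x_2)/\sqrt{\im\tau}$. Then $X$ has area $2d$. With $\rho=y_0^{-1/2}/4$, the open balls of radius $2\rho$ about the vertices of $X$ are disjoint cones, of angle at most $k\pi$.

Let $q$ be a quadratic differential on $X$ of norm 1 with simple poles at $P$ and no other poles. It has no zeros. Write $q=R\,F^*(dz^2)$. The zeros and poles of the meromorphic function $R$ are vertices, and $R$ is not constant because $F$ is not Euclidean.

The coderivative of $\sigma$ is the pushforward $F_*$ \cite{dh}, and $F_*q$ is a constant multiple of $dz^2$. Therefore
\[
\|\sigma'(\tau)\|=\|F_*q\|=\Bigl|\int_XR\,dA\Bigr|.
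\]
Multiply $q$ by a unit constant so that this integral is nonnegative, and let $g$ be a local square root of $R$. Then
\[
\delta:=1-\|\sigma'(\tau)\|=\int_X(|R|-\re R)\,dA=2\int_X(\im g)^2\,dA.
\]

Let $v$ be a pole of $R$ and let $\Sigma_v$ be the circle of radius $\rho$ about $v$. For $x\in\Sigma_v$, the function $\im g$ is harmonic on the embedded flat disk $B(x,\rho/2)$. So
\[
|\im g(x)|^2+|g'(x)|^2\le K\int_{B(x,\rho/2)}(\im g)^2\,dA.
\]
Each point of $X$ lies in $B(x,\rho/2)$ for a set of $x\in\Sigma_v$ of length at most $K$. Hence $\int_{\Sigma_v}|g'|^2\,ds\le K\delta$. Since $\Sigma_v$ has length at most $Kk$, the function $|g|$ varies by at most $K\sqrt{k\delta}$ on $\Sigma_v$.

The only zero or pole inside $\Sigma_v$ is $v$, so $R(\Sigma_v)$ winds around 0. Thus $R$ is negative at some point of $\Sigma_v$, and there $|g|=|\im g|\le K\sqrt\delta$. It follows that $|R|\le Kk\delta$ on all of $\Sigma_v$.

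Let $X'$ be the complement of the balls of radius $\rho$ about the poles. The maximum principle gives $|R|\le Kk\delta$ on $X'$, so $\int_{X'}|q|\le Kkd\delta$. The lift of $q$ to $\widetilde X$ is the square of a holomorphic 1-form. By Lemma~\ref{lemma:mass}, the mass of $|q|$ in each removed ball is at most $(2^{2/k}-1)^{-1}\le k$ times its mass in the surrounding annulus of radii $\rho$ and $2\rho$. These annuli are disjoint and lie in $X'$. Hence $1=\int_X|q|\le Kk^2d\delta$.

This proves Theorem~\ref{thm:contract}.
\end{proof}

From now on $\varepsilon=c/(k^2d)\le1$ denotes the gap for $y_0=16$. Thus $1/\varepsilon\le Kd^3$ in general, and $1/\varepsilon\le Kd$ for NET maps.

\section{The distance to a fixed point}\label{sec:distance}

Let $F$ be non-Euclidean. Then $\sigma$ is not an isometry, so it has at most one fixed point in $\bbH$. If $t$ is an obstruction, then $y_t\circ\sigma>y_t$ by Lemma~\ref{lemma:cusp}. There cannot be two obstructions $s$ and $t$, since $y_sy_t$ attains a maximum on $\bbH$. By Thurston's theorem, $F$ has either a unique fixed point or a unique obstruction, and not both. We call it the \emph{center} $\xi$ of $F$. The center of $\psi F\psi^{-1}$ is $\sigma_\psi^{-1}(\xi)$.

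Let $\zeta$ be the center or any fixed cusp. Put $\beta(\tau)=\dist(\tau,\zeta)$ if $\zeta\in\bbH$, and $\beta=-\log y_\zeta$ if $\zeta$ is a cusp. Then $\beta\circ\sigma\le\beta+\kappa$, where $\kappa=0$ if $\zeta=\xi$ and $\kappa=\log d$ otherwise.

Suppose that $w$ lies on the geodesic from $\tau$ to $\zeta$. Then $\beta(\tau)=\beta(w)+\dist(\tau,w)$, while $\beta(\sigma(\tau))$ is at most $\beta(w)+\kappa$ plus the length of $\sigma([\tau,w])$. Therefore
\begin{equation}\label{eq:loss}
\int_{[\tau,w]}(1-\|\sigma'\|)\,ds\le\beta(\tau)-\beta(\sigma(\tau))+\kappa.
\end{equation}

Now take $\tau=i$. The four-point inequality for the hyperbolic plane, passed to the limit if $\zeta$ is a cusp, gives
\begin{multline*}
\dist(w,\sigma(w))+\beta(i)\\
\le\max\{\dist(i,w)+\beta(\sigma(w)),\ \dist(i,\sigma(w))+\beta(w)\}+K.
\end{multline*}
Since $\dist(i,\sigma(w))\le\Delta(F)+\dist(i,w)$, we obtain
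\begin{equation}\label{eq:displace}
\dist(w,\sigma(w))\le\Delta(F)+\kappa+K\qquad\text{for all }w\in[i,\zeta).
\end{equation}

\begin{prop}\label{prop:distance}
Suppose that no cusp other than $\zeta$ is an obstruction with multiplier $1$. Let $N=\max_tN(t)$ and $\Theta=1+\Delta(F)+\log(dN)$. Then
\[
\beta(i)\le K\Theta^2/\varepsilon.
\]
In particular this holds for $\zeta=\xi$.
\end{prop}

\begin{proof}
Let $I$ be the geodesic segment from $i$ toward $\zeta$ which ends where $\beta=0$. Its length is $\beta(i)$. By \eqref{eq:loss}, the part of $I$ on which $y\le16$ has length at most $\Theta/\varepsilon$.

The rest of $I$ is covered by \emph{excursions}, by which we mean the segments $I\cap\{y_t>1\}$ on which $y_t$ somewhere exceeds 16. They are disjoint, and each contains a segment of length at least 1 on which $y\le16$. So there are at most $\Theta/\varepsilon$ of them. It suffices to show that each has length at most $K\Theta$.

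Consider an excursion at $t$; necessarily $t\ne\zeta$. Conjugate so that $t=\infty$, and put $m=m(t)$. The excursion starts at a point $a$ with $\im a=1$. It ends at a point $b$ with $\im b=1$ or $b=\zeta\in\bbH$. By \eqref{eq:displace}, $\sigma$ moves each of its points a distance at most $K\Theta$.

Suppose that $m>0$ and $t'\ne t$. At a point $\tau$ of the excursion,
\[
y_{t'}(\sigma(\tau))\ge\frac{\im\tau}{d},\qquad y_{t'}(\tau)\le\frac1{\im\tau}.
\]
Hence $(\im\tau)^2\le de^{K\Theta}$. A geodesic segment whose imaginary parts lie in $[1,Y]$ has length at most $2\log(2Y)$. This settles the first case.

Otherwise $\sigma(\tau)=m\tau+U(\tau)$ as in Lemma~\ref{lemma:cusp}. By hypothesis $m\ne1$, so $|1-m|\ge1/N$. The numbers $|\sigma(a)-a|$, $|\sigma(b)-b|$ and $\im U(a)$ are at most $e^{K\Theta}$. From
\[
(1-m)(a-b)=U(a)-U(b)-(\sigma(a)-a)+(\sigma(b)-b)
\]
we get $|a-b|\le N(4N^2+2)e^{K\Theta}$. Thus $\dist(a,b)\le2\log(1+|a-b|)\le K\Theta$.

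This proves Proposition~\ref{prop:distance}.
\end{proof}

\section{Computing the pullback map}\label{sec:compute}

We evaluate $\sigma$ by minimizing Dirichlet energy on a mesh which is refined geometrically near the vertices. Such meshes are standard in the finite element method \cite{gb}. We need an error bound which is uniform in the cone angles and in the shape of the tiles.

\begin{lemma}\label{lemma:compute}
Given a code of $F$, a Gaussian rational $\tau\in\bbH$ and an integer $L\ge2$, one can compute a Gaussian rational within hyperbolic distance $1/L$ of $\sigma(\tau)$. The time is polynomial in $L$ and the length of the input. The output has $O(\log L+\dist(i,\sigma(\tau)))$ digits.
\end{lemma}

\begin{proof}
Since $\sigma_F\circ\sigma_B=\sigma_{BF}$, Lemma~\ref{lemma:codes} lets us assume that $|\re\tau|\le\frac12$ and $|\tau|\ge1$. Take $z=x_1+\tau x_2$. The torus $\widetilde X$ consists of $4d$ parallelograms, and the code describes their gluing and the covering $\bbR^2\to\widetilde X$.

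For $a\in\bbR^2$, let $E(a)$ be the least Dirichlet energy on $\widetilde X$ of a function $u\co\bbR^2\to\bbR$ with $u(x+2\lambda)=u(x)+2a\cdot\lambda$ for all $\lambda\in\bbZ^2$. Energy is conformally invariant, so
\begin{equation}\label{eq:energy}
E(a)=\frac{4\,|a_2-a_1\sigma(\tau)|^2}{\im\sigma(\tau)}.
\end{equation}
For the minimizer $u$, the form $du$ is the real part of a holomorphic 1-form.

\medskip\noindent\textbf{The mesh.}
Fix large integers $n$ and $J$. Cut $[0,1]$ at the points $2^{-j}$ and $1-2^{-j}$ for $1\le j\le J$, and divide each resulting interval into $n$ equal parts. Do the same with $J+\lceil\log_2\im\tau\rceil$ in place of $J$. The product of these two subdivisions is a mesh on each face of $S$, which we lift to the tiles.

Let $E'(a)$ be the least energy among those competitors which are continuous and bilinear on every cell. Then $E'\ge E$. Moreover $E'$ is a quadratic form with rational coefficients. It is found by solving a linear system whose size is polynomial in $n$, $J$ and the length of the input.

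\medskip\noindent\textbf{The error.}
Let $\hat u$ be the piecewise bilinear interpolant of the minimizer $u$. Let $r(x)$ be the distance from $x$ to the set of vertices. At a point $x$ lying over $\pi(x_1,x_2)$, it is comparable to the larger of the distance from $x_1$ to $\bbZ$ and $\im\tau$ times the distance from $x_2$ to $\bbZ$.

At each corner of a tile, the product of the two end intervals contains $n^2$ \emph{corner cells}. These have uniformly bounded shape and lie within $K2^{-J}$ of the vertex. Every other cell $Q$ has diameter at most $Kr(x)/n$ for all $x\in Q$.

Consider such a cell $Q$. Its angles are bounded away from 0 and $\pi$. The derivative of $\hat u$ along either side direction is an average of difference quotients of $u$ in that direction. Hence $|\nabla(u-\hat u)|\le K\operatorname{diam}(Q)\sup_Q|D^2u|$ on $Q$. The exponential map at $x$ immerses the Euclidean disk of radius $r(x)$. The interior estimate for harmonic functions on this disk gives
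\[
|\nabla(u-\hat u)(x)|^2\le\frac{K}{n^2r(x)^2}\int_{|w|<r(x)/2}|\nabla u(\exp_xw)|^2\,dw.
\]
Integrate over $x$. The geodesic flow preserves the measure $dA\,dw$, and $r(\exp_xw)$ is within a factor 2 of $r(x)$. So these cells contribute at most $KE(a)/n^2$ to the energy of $u-\hat u$.

By Lemma~\ref{lemma:mass}, the energy of $u$ within distance $r\le\frac12$ of a vertex $v$ is at most $(2r)^{2/d}E(a)$. At distance $r\le\frac14$ from $v$ we therefore have $|\nabla u|\le Kr^{1/d-1}E(a)^{1/2}$, and so $|u-u(v)|\le Kdr^{1/d}E(a)^{1/2}$. There are $16dn^2$ corner cells. The energies of $u$ and $\hat u$ on them total at most $Kd^3n^22^{-2J/d}E(a)$. For a suitable $J=O(d\log(dn))$, this is at most $E(a)/n^2$.

We conclude that $E\le E'\le(1+K/n)E$. The form $E'$ is proportional to $|a_2-a_1s|^2$ for a unique $s\in\bbH$, and \eqref{eq:energy} gives $\dist(s,\sigma(\tau))\le K/n$. Take $n$ to be a large fixed multiple of $L$, and round $s$.
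\end{proof}

\section{The effect of twisting on codes}\label{sec:twist}

Represent $T$ by a homeomorphism supported in a thin annulus whose upper boundary is $\alpha$. It fixes $*$, and $\bbZ$ acts on isotopy classes of rooted maps by
\[
n\cdot(F,r)=(T^nFT^{-n},T^n(r)).
\]
We say that $(F,r)$ and $(F',r')$ \emph{have the same cover} if $F=F'\circ h$ for some homeomorphism $h$ which fixes $P$ pointwise and sends $r$ to $r'$.

The covers of the maps $n\cdot(F,r)$ repeat with a period dividing $N(\infty)$. This period need not be bounded by $d$, so we avoid listing them. The following argument adapts the usual recursive naming of rooted trees \cite{ahu}.

\begin{lemma}\label{lemma:cover}
One can select a cover from each orbit of covers so that the set of $n$ for which $n\cdot(F,r)$ has the selected cover is computable in polynomial time. This set is a residue class whose modulus divides $N(\infty)$.
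\end{lemma}

\begin{proof}
Cut $S$ along $\alpha$ into two disks, and call the components of their preimages \emph{pieces}. A piece is a branched cover of a disk, some of whose points are labeled by elements of $P$. Since the domain of $F$ is a sphere, the pieces are glued along circles in the pattern of a tree. A circle of degree $\ell$ carries $\ell$ points over $*$. The cover of $n\cdot(F,r)$ is obtained by regluing along every circle with a shift through $n$ of these points.

A \emph{branch} is one of the two sides of a circle, rooted at a point of that circle over $*$. We also count the whole sphere as a branch, rooted at $r$ in the upper piece containing $r$. The group $\bbZ$ acts on isomorphism classes of branches by regluing along all interior circles.

To the class of each branch $W$ we assign a string $w(W)$, an integer $M(W)$ and a phase $\theta(W)\in\bbZ/M(W)\bbZ$. They will have three properties: $w(W)$ is a complete invariant of the orbit of $W$, the orbit has $M(W)$ elements, and $\theta(n\cdot W)=\theta(W)+n$. The pair $(w,\theta)$ then determines the class. We use induction on the number of pieces.

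Let $Z$ be the piece containing the root. Breadth-first search from the root numbers the points of $Z$ over $*$. This produces a table which determines $Z$ with its root and labels. It also orders the boundary circles of $Z$ which are interior to $W$, and picks a first point on each. Let their degrees be $\ell_1,\dots,\ell_s$. Let $W_{j,n}$ be the branch beyond the $j$th circle, rooted at the point which $n$-fold regluing attaches to the first point. It depends only on $j$ and $n$ modulo $\ell_j$. The table and the list
\[
\bigl(w(W_{j,n}),\ \theta(W_{j,n})+n\bigr),\qquad j=1,\dots,s,
\]
together form a complete invariant of the class of $n\cdot W$.

We minimize this list lexicographically over $n$, representing phases by least nonnegative residues. The $j$th entry records the $n$th iterate of an invertible operation on classes of branches: shift the root once and reglue once. So its level sets are residue classes. Suppose that we know the residue class on which the first $j-1$ entries are least. Split it according to $n$ modulo $\ell_j$. On each part the $j$th string is constant, and the Euclidean algorithm finds the least phase and the residue class on which it occurs. The union of the winning classes is again a residue class.

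After $s$ steps we have a class $n_0+M\bbZ$. Let $w(W)$ be the table followed by the least list, and put $M(W)=M$ and $\theta(W)=-n_0$. These have the three properties.

We need these data for only $2d+1$ branches. Every modulus divides $N(\infty)\le2^d$. Each string contains one table for each piece and one phase for each interior circle. So the computation takes polynomial time. The selected cover is the one with phase 0.
\end{proof}

We order rooted codes first by norm and then lexicographically.

\begin{prop}\label{prop:twist}
For each root $r$ of $F$, let $I_r$ be the residue class in Lemma~\ref{lemma:cover}. The least rooted code of the maps $n\cdot(F,r)$, over all roots $r$ and all $n\in I_r$, depends only on the orbit of the isotopy class of $F$ under conjugation by powers of $T$. This code, and an integer $n$ which gives it, can be computed in polynomial time.
\end{prop}

\begin{proof}
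The first statement holds because the selected cover depends only on the orbit. For the second, fix $r$. After conjugating we may assume that $I_r=M\bbZ$. Then $T^MF=Fh$ for a homeomorphism $h$ which fixes $P$ pointwise and fixes $r$.

Let $N=N(\infty)$. The map $h^{N/M}$ is the lift of $T^N$ which fixes $r$, so it is a product of twists about the preimages of $\alpha$. Its class in $\PMod$ is parabolic or trivial. The same is then true of $h$. Thus $h$ is isotopic to the map induced by a unipotent matrix $H$.

We have $T^{jM}FT^{-jM}=Fh^jT^{-jM}$. By Lemma~\ref{lemma:codes}, the rooted code of $jM\cdot(F,r)$ is obtained from that of $(F,r)$ by applying $T^{jM}H^{-j}$ to all vectors, up to a common sign. The entries of this matrix are polynomials in $j$ of degree at most 2. So the norm is a nonnegative polynomial in $j$ of degree at most 4, which we find by interpolation.

If the norm is constant, then so is the code. Otherwise the norm has at most four integer minimizers, and we find them by locating the real zeros of its derivative. We compare the resulting codes for the $d$ roots.
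\end{proof}

Let $t$ be a cusp. The elements $\psi\in\Mod$ with $\sigma_\psi(\infty)=t$ form eight cosets $\langle T\rangle\psi$. Apply Proposition~\ref{prop:twist} to $\psi F\psi^{-1}$ for one $\psi$ in each coset, and let $F^t$ be the least of the eight codes. It is computable in polynomial time, and \emph{it depends only on the conjugacy class of the pair $(F,t)$}.

\section{Normal forms of four-point maps}\label{sec:four}

It remains to choose a cusp canonically. Let $F$ be non-Euclidean with center $\xi$. Call $\tau\in\bbH$ \emph{good} if $\dist(\tau,\xi)\le\frac1{10}$, or if $y_t(\tau)\ge10$ and $y_t(\xi)\ge10$ for some cusp $t$.

\begin{lemma}\label{lemma:locate}
From a code of $F$ one can compute in polynomial time a list of Gaussian rationals in $\bbH$, more than half of which are good.
\end{lemma}

\begin{proof}
Use the function $\beta$ of \S\ref{sec:distance} with $\zeta=\xi$. Suppose that $\tau$ is not good. Then $\beta(\tau)>-3$. The geodesic from $\tau$ to $\xi$ has length greater than $\frac1{10}$, and it is not contained in one of the disjoint horoballs $\{y_t>10\}$. So it contains a segment of length $\frac1{10}$ on which $y\le16$. By \eqref{eq:loss},
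\[
\beta(\sigma(\tau))\le\beta(\tau)-\varepsilon/10.
\]
At good points we still have $\beta(\sigma(\tau))\le\beta(\tau)$.

Lemma~\ref{lemma:compute} gives an upper bound for $\Delta(F)$ which is polynomial in the length of the code. Proposition~\ref{prop:distance} then gives a computable polynomial upper bound $\beta_0$ for $\beta(i)$. Choose a polynomially bounded integer
\[
L>2+20(\beta_0+4)/\varepsilon.
\]
Put $\tau_0=i$, and let $\tau_{j+1}$ be the approximation of $\sigma(\tau_j)$ to within $1/L$ from Lemma~\ref{lemma:compute}. Since $\dist(i,\tau_j)\le j(\Delta(F)+1)$, computing $\tau_0,\dots,\tau_{L-1}$ takes polynomial time.

Suppose that $b\ge1$ of these points are not good, and let $\tau_j$ be the last such point. Then
\[
-3<\beta(\tau_j)\le\beta_0+1-(b-1)\varepsilon/10.
\]
Hence $b<L/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Fix once and for all a deterministic form of the procedure in Lemma~\ref{lemma:locate}. Say that a code \emph{passes} if more than half of the points in its list have imaginary part at least $\frac12$. Say that a cusp $t$ is \emph{accepted} for $F$ if the code $F^t$ passes. Acceptance depends only on the conjugacy class of $(F,t)$.

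Since $\log y_t$ is 1-Lipschitz and $y_sy_t\le1$ for $s\ne t$, every good point $\tau$ and every cusp $t$ satisfy
\begin{align*}
y_t(\xi)\ge\tfrac{\sqrt3}2&\ \Longrightarrow\ y_t(\tau)\ge\tfrac12,\\
y_t(\tau)\ge\tfrac12&\ \Longrightarrow\ y_t(\xi)\ge\tfrac25,\\
y_t(\xi)\ge\tfrac25&\ \Longrightarrow\ y_t(\tau)\ge\tfrac13.
\end{align*}
Apply the first two implications to the conjugate $F^t$ and the cusp $\infty$. They show that $t$ is accepted if $y_t(\xi)\ge\sqrt3/2$, and only if $y_t(\xi)\ge\frac25$. In particular, some cusp is accepted.

By the third implication, every accepted cusp satisfies $y_t(\tau_j)\ge\frac13$ for some point $\tau_j$ in the list of $F$. For each $j$ there are boundedly many such cusps, and lattice reduction finds them. We can therefore compute the whole set of accepted cusps in polynomial time.

Let $F^*$ be the least of the codes $F^t$ with $t$ accepted. It depends only on the equivalence class of $F$, and the construction supplies the conjugating element. If $F$ is obstructed, then $\xi$ is its only accepted cusp. So computing $t'$ and $m(t)$ for one accepted cusp decides rationality.

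This proves Theorem~\ref{thm:four}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bd}]
An element of a mapping class biset which is given by words in generators is converted to a code by Lemma~\ref{lemma:codes}.

If $\phi F\phi^{-1}\simeq F^*$, then $\sigma_\phi(\infty)$ is accepted for $F$. Hence $\phi=T^n\psi$ for one of the elements $\psi$ tried by the algorithm. For each such $\psi$, Proposition~\ref{prop:twist} decides whether a suitable $n$ exists and finds one. Since $T$ is pure, we obtain an equivalence from $F$ to $F^*$ in every coset of $\PMod$ which contains one. Two maps are conjugate under $\PMod$ exactly when they have the same normal form and share such a coset.

The pure centralizer of $F$ fixes $\xi$. It is trivial if $\xi\in\bbH$, because $\PMod$ acts freely. Otherwise conjugate so that $\xi=\infty$. The centralizer then lies in $\langle T\rangle$. With $m=m(\infty)$ and $N=N(\infty)$, we have $T^NF\simeq FT^{mN}$. If $m>1$, the corresponding equation for $\sigma$ shows that the centralizer is trivial. If $m=1$, the centralizer is generated by $T^n$ for a divisor $n$ of $N$. All prime factors of $N$ are at most $d$. We find $n$ by removing them one at a time and comparing rooted codes.
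\end{proof}

\section{Normal presentations of NET maps}\label{sec:net}

We recall the map of a diagram $\bD$ from \cite[\S3]{fpp1}. Let $A=[\lambda_1,\lambda_2]$ and $\Lambda_1=A\bbZ^2$. Let $S_1$ be the quotient of $\bbR^2$ by the group generated by the half-turns about $\Lambda_1$, and let $p\co S_1\to S$ be the projection. The circled point $b\in\{0,\lambda_1,\lambda_2,\lambda_1+\lambda_2\}$ gives a homeomorphism $\phi\co S\to S_1$, induced by $x\mapsto Ax+b$. The green segments project to four disjoint, possibly trivial, arcs from the corners of $S_1$ to points of $p^{-1}(P)$. Let $h$ push the corners along these arcs. Then
\[
F_{\bD}=p\circ h\circ\phi.
\]
This map is Euclidean exactly when all four arcs are trivial. Changing $b$ precomposes it with a translation.

We use two facts from \cite{fpp1}. The first, from its second main theorem, is that $F_{B\cdot\bD}\simeq BF_{\bD}$ for $B\in\SL$. The second, from the proof of its first main theorem, is that for any $A$ and any four points of $p^{-1}(P)$ there are green segments ending at those points. Indeed, the interior of the parallelogram together with the left half of its boundary is a convex set which maps bijectively to $S_1$. The points $0,\lambda_1,\lambda_2,\lambda_1+\lambda_2$ are extreme points of this set. A matching of them with the four given points which has least total length consists of disjoint segments.

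\begin{lemma}\label{lemma:convert}
\begin{enumerate}
\item A code of $F_{\bD}$ can be computed in time polynomial in $d$ and $\log C$, and $\Delta(F_{\bD})\le K\log C$.
\item From a rooted code of a NET map $F$ one can compute in polynomial time a diagram of an equivalent map, of size at most $d^Ke^{\Delta(F)/2}$.
\item If this rooted code has norm $\nu$, then $|\log\nu-\Delta(F)|\le K\log d$. Moreover $\im\sigma_F(i)\le d^K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a diagram of degree $d$ \emph{small} if its matrix is upper triangular with entries in $\{0,\dots,d\}$. Here we allow diagrams whose maps have fewer than four postcritical points. There are at most $d^K$ small diagrams.

The green arcs of a small diagram $\bD_0$ lift to disjoint lattice segments of length at most $Kd$, centered at the points of $\Lambda_1$. These segments are at mutual distance at least $1/(Kd)$. So each push can be performed in a thin rhombus about the segment, by a piecewise linear map with boundedly many pieces. The vertices of the pieces can be given rational coordinates with numerators and denominators at most $d^K$. Thus $h\circ\phi$ may be taken $d^K$-bi-Lipschitz.

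It follows that $\Delta(F_{\bD_0})\le K\log d$. Lifting the loops $g_i$ computes a code in time polynomial in $d$. The tiles in $\bbR^2$ have diameter at most $d^K$, so the vectors of every rooted code have length at most $d^K$. All of this also holds for $\iota F_{\bD_0}$ when $\iota$ is a translation.

Hermite reduction of the rows of $A$ writes $\bD=B\cdot\bD_0$ with $\bD_0$ small and $\|B\|\le KC$. Since $F_{\bD}\simeq BF_{\bD_0}$ and $d\le C^2$, statement 1 follows.

Now let $F$ be a NET map. Choose a translation $\iota$ such that $\pi(0)$ has a noncritical preimage under $\iota F$. All critical points are simple, so $\iota F$ is the orbifold covering of a subgroup of $\Gamma$, which may be taken to contain $x\mapsto-x$. That is, $\iota F=p\circ\eta$ for some lattice $\Lambda_1$ of index $d$ and some homeomorphism $\eta\co S\to S_1$. Take a triangular basis of $\Lambda_1$ and green segments ending at $\eta(P)$. Then $\eta$ differs from $h\circ\phi$ by an element of $\Mod$, whose translation part we absorb into $b$. Therefore
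\begin{equation}\label{eq:factor}
F\simeq\iota\,F_{\bD_0}B,\qquad\bD_0\text{ small},\quad B\in\SL.
\end{equation}

We find such a factorization by trying each $\iota$, each $\bD_0$ and each root in a fixed order. By Lemma~\ref{lemma:codes}, each trial is a system of linear equations for $B$. The map $F$ is equivalent to $F_{\bD_0}B\iota\simeq F_{\bD_1}B$, where $\bD_1$ differs from $\bD_0$ only in its circled point. So $F$ is equivalent to $BF_{\bD_1}$. We output $B\cdot\bD_1$, whose size is at most $2d\|B\|$.

By \eqref{eq:factor}, $\sigma_F(i)$ is within $K\log d$ of $\sigma_B(i)$. Hence $\im\sigma_F(i)\le d^K$ and $|\Delta(F)-2\log\|B\||\le K\log d$. The vectors of the given code are the images under $\pm B^{-1}$ of integer vectors of length at most $d^K$ which span $\bbR^2$. Since $\|B^{-1}\|=\|B\|$, we also have $|\log\nu-2\log\|B\||\le K\log d$. This gives statements 2 and 3.
\end{proof}

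\begin{proof}[Proof of Theorem~\ref{thm:height}]
Apply Proposition~\ref{prop:distance} to the fixed cusp $\zeta=-p/q$, for which $\beta(i)=\log(p^2+q^2)$. Here $N\le d\le C^2$ and $1/\varepsilon\le Kd$. Lemma~\ref{lemma:convert} gives $\Theta\le K\log C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:net}]
In each case we construct a rooted code $F^*$ which depends only on the equivalence class of $F_{\bD}$. We let $\bD^*$ be the diagram obtained from it by Lemma~\ref{lemma:convert}. Statement 1 is then immediate, and statement 3 reduces to bounding $\Delta(F^*)$.

\medskip\noindent\textbf{Euclidean maps.}
Here $F_{\bD}$ is induced by $x\mapsto Ax+b$, and its isotopy class amounts to the pair $(\pm A,\ b\bmod2)$. Conjugacy classes of matrices with a given trace correspond to proper equivalence classes of the forms $v\mapsto\det(v,Av)$.

We use classical reduction theory \cite{gauss,bv}. The class of a nonzero integral binary quadratic form with coefficients $O(C)$, of any discriminant, contains a finite nonempty set of reduced forms, with coefficients $O(C^2)$. In time polynomial in $C$ one can list them, together with transformations to them and generators of their groups of proper automorphs. If the form is zero, then $A$ is scalar and is its only conjugate.

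Thus we obtain a least reduced conjugate of $A$ and generators of its centralizer. The values of $b\bmod 2$ which can accompany it form an orbit under this centralizer and the translations. We compute the orbit modulo 2 and take its least element. We do the same for $-A$, and keep the lesser pair. Let $F^*$ be the least rooted code of the resulting affine map. Its matrix has entries $O(C^2)$, so $\Delta(F^*)\le K\log C$.

\medskip\noindent\textbf{Non-Euclidean maps.}
Let $F^*$ be given by Theorem~\ref{thm:four}. Statement 2 follows from that theorem and Lemma~\ref{lemma:convert}.

Let $\sigma$ and $\xi$ now belong to $F^*$, so that $y_\infty(\xi)\ge\frac25$. Put $m=m(\infty)$. Let $\Delta_0=\log C$ if there is an obstruction with multiplier 1, and $\Delta_0=\log d$ otherwise. We claim that
\begin{equation}\label{eq:horocycle}
\dist(x+i,\sigma(x+i))\le K\Delta_0\quad\text{for some }x\in\bbR.
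\end{equation}

Suppose first that $\xi\in\bbH$. If $\im\xi>d$, then statement 1 of Lemma~\ref{lemma:cusp} shows that $m=0$ or that $\infty$ is fixed. In either case $m<1$, and
\[
\frac{\im\xi}{d}\le(1-m)\im\xi=\im U(\xi)\le5d^2\im\sigma(i)\le d^K.
\]
So we always have $\frac25\le\im\xi\le d^K$, and $x=\re\xi$ satisfies \eqref{eq:horocycle}.

Suppose that $\xi=\infty$ and $m>1$. Take $x=-\re U(i)/(m-1)$. Then
\[
\sigma(x+i)-(x+i)=(m-1)i+U(x+i)-\re U(i).
\]
This has modulus at most $d^K$ by Lemmas~\ref{lemma:cusp} and \ref{lemma:convert}. Both points have imaginary part at least 1, so \eqref{eq:horocycle} holds.

Finally suppose that $\xi=\infty$ and $m=1$. Apply \eqref{eq:displace} to $F_{\bD}$, at the point where the ray from $i$ to its obstruction $t$ meets the horocycle $y_t=1$. The conjugacy to $F^*$ carries this point to a point $x+i$ satisfying \eqref{eq:horocycle}. The claim is proved.

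By Proposition~\ref{prop:twist}, the norm of $F^*$ is at most that of a rooted code of $T^nF^*T^{-n}$ for every $n$ in some residue class of modulus at most $d$. Choose $n$ in this class with $|2n-x|\le d$. Then
\[
\Delta(T^nF^*T^{-n})=\dist(2n+i,\sigma(2n+i))\le K\Delta_0.
\]
Two applications of statement 3 of Lemma~\ref{lemma:convert} give $\Delta(F^*)\le K\Delta_0$.

This proves Theorem~\ref{thm:net}.
\end{proof}

\section{An algorithm for computing normal presentations}\label{sec:algo}

We collect the procedure for a non-Euclidean diagram $\bD$. For a general four-point map, omit the first and last steps. The constants and orderings used above are fixed once and for all; different conventions may select different normal diagrams.

\medskip\noindent\textbf{Step 1. Convert $\bD$ to a code of $F=F_{\bD}$} (Lemma~\ref{lemma:convert}).

\medskip\noindent\textbf{Step 2. Compute the approximate orbit $\tau_0,\dots,\tau_{L-1}$} (Lemma~\ref{lemma:locate}).

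\medskip\noindent\textbf{Step 3. For each cusp $t$ with $y_t(\tau_j)\ge\frac13$ for some $j$, compute $F^t$} (Proposition~\ref{prop:twist}).

\medskip\noindent\textbf{Step 4. Repeat Step 2 for each $F^t$, and keep the least code which passes.}

\medskip
The list in Step 3 may depend on $\bD$. The set of codes which pass in Step 4 depends only on the equivalence class, because the test is applied to the codes $F^t$ themselves. This is why rounding errors cannot affect the result.

\medskip\noindent\textbf{Step 5. Convert this code to the diagram $\bD^*$} (Lemma~\ref{lemma:convert}).

\medskip
We end with the two examples promised in the introduction.

\begin{ex}\label{ex:infinite}
The matrices $\left[\begin{smallmatrix}n&-2\\1&0\end{smallmatrix}\right]$, $n\ge0$, induce pairwise inequivalent Euclidean maps of degree 2, since the trace is an invariant up to sign.

Next let $F$ be a non-Euclidean NET map whose obstruction is $\infty$ and has multiplier 1. Such maps occur among the twists of $z^2+i$ \cite{bn}. Each $T^jF$ has the same obstruction, so an equivalence between two of these maps fixes $\infty$. It therefore preserves the limit of $\sigma(\tau)-\tau$ as $\im\tau\to\infty$. Passing from $F$ to $T^jF$ adds $2j$ to this limit. So the maps $T^jF$ are pairwise inequivalent.

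Only finitely many diagrams have size below a given bound. Hence in both exceptional cases of Theorem~\ref{thm:net}, no function of the degree bounds the size of the smallest diagram.
\end{ex}

\begin{ex}\label{ex:sharp}
Floyd, Parry and Pilgrim \cite{fpp3} construct obstructed diagrams of degree 2 and size between $n$ and $n+2$, for an infinite sequence of integers $n$, whose obstructions have height growing like $n^{(\log_2n)/2}$. The logarithm of this height is comparable to $(\log C)^2$. So in degree 2 the bound of Theorem~\ref{thm:height} is attained, up to the value of $K$.
\end{ex}

\end{document}
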